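\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\iu}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\lc}{\lambda_{\mathrm c}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\abs}[1]{\lvert #1\rvert}
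\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\err}{err}

\title{Deterministic Linear-Time Approximation of the Total Variation Distance Between Hard-Core Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic algorithm that approximates the total variation
distance between two hard-core distributions on an $n$-vertex graph of maximum
degree $\Delta$ within relative error $\eps$. It runs in time
$n\,(\Delta/\eps)^{O_\eta(1)}$ whenever all external fields lie in
$[0,(1-\eta)\lc(\Delta)]$, where $\lc(\Delta)$ is the uniqueness threshold.
This is an FPTAS for the whole constant-gap uniqueness regime, with no bound on
the degree and no lower bound on the fields. The previous deterministic
algorithm needed both assumptions. For fixed $\Delta$ and $\eps$ the running
time is linear in $n$, which is optimal and improves on the known randomized
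algorithms as well.
\end{abstract}

\section{Introduction}

For probability distributions $\mu$ and $\nu$ on a finite set $\Omega$, the
total variation distance
\[
  \TV(\mu,\nu)=\frac12\sum_{x\in\Omega}\abs{\mu(x)-\nu(x)}
\]
is the best advantage with which one sample can tell them apart. When $\Omega$
is exponentially large and the distributions are described succinctly, it is
difficult to compute. Bhattacharyya et al.~\cite{BGM23} proved that exact
computation is $\#\mathrm P$-complete already for product distributions. For
that class, relative approximation admits an FPRAS~\cite{FGJW23}, an FPTAS
whose running time is quadratic in the dimension~\cite{FLL24}, and a
randomized linear-time algorithm~\cite{ABG26}.

Feng, Liu, and Yang~\cite{FLY25} studied the problem for spin systems. For
hard-core models with fields in $[0,(1-\eta)\lc(\Delta)]$, they gave an FPRAS
running in time $\widetilde O_\eta(\Delta n^7/\eps^{5/2})$. For constant
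degree and fields bounded below by a positive constant, they improved this to
$\widetilde O(n^3/\eps^2)$. Li and Yang~\cite{LY26} then gave a deterministic
algorithm for a fixed degree $\Delta$ and fields in
$[b,(1-\eta)\lc(\Delta)]$, with $b>0$ fixed. The exponent of $n$ in their time
bound exceeds $7$ and depends on $\Delta$, $\eta$, and $b$.

In this paper we remove both restrictions and reduce the exponent of $n$ to
one.

\subsection{Main results}

\subsubsection{Model and problem}

Let $G=(V,E)$ be a simple graph with $n\ge1$ vertices, and let $\cI(G)$ be its
family of independent sets. For $z\in\C^V$, put $z^I=\prod_{v\in I}z_v$ and
$Z_G(z)=\sum_{I\in\cI(G)}z^I$. The hard-core distribution with external fields
$\lambda\in\R_{\ge0}^V$ is $\mu_{G,\lambda}(I)=\lambda^I/Z_G(\lambda)$. For
$\Delta\ge3$, the tree uniqueness threshold is
\[
  \lc(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}.
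\]

\begin{problem}[Hard-core TV-distance approximation]\label{prob}
\leavevmode
\begin{itemize}
\item \emph{Input:} A graph $G$, fields $\lambda^\mu,\lambda^\nu\in\R_{\ge0}^V$
defining $\mu=\mu_{G,\lambda^\mu}$ and $\nu=\mu_{G,\lambda^\nu}$, and
$\eps\in(0,1)$.
\item \emph{Output:} A number $\widehat d$ with
$\abs{\widehat d-\TV(\mu,\nu)}\le\eps\,\TV(\mu,\nu)$.
\end{itemize}
\end{problem}

\subsubsection{Our results}

As in \cite{LY26}, arithmetic operations, comparisons, and elementary
functions have unit cost. The graph is given by adjacency lists.

\begin{theorem}[Main theorem]\label{thm:main}
For every $\eta\in(0,1)$ there are a constant $C=C(\eta)$ and a deterministic
algorithm with the following guarantee. Given $\Delta\ge3$, a graph of maximum
degree at most $\Delta$, and
\[
  \lambda^\mu,\lambda^\nu\in[0,(1-\eta)\lc(\Delta)]^V,
\]
it solves Problem~\ref{prob} in time $n\,(\Delta/\eps)^{C}$. It returns $0$
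exactly when $\lambda^\mu=\lambda^\nu$.
\end{theorem}

The degree is part of the input and does not enter the exponent, so the
theorem gives an FPTAS on graphs of unbounded degree. The running time does
not depend on how small the fields or the distance are. One ingredient is of
independent interest.

\begin{theorem}[All marginals]\label{thm:marginals}
In the same regime, all $n$ occupation probabilities of $\mu_{G,\lambda}$ can
be deterministically approximated within relative error $\eps$ in total time
$n\,(\Delta/\eps)^{C(\eta)}$.
\end{theorem}

The dependence on $n$ in Theorem~\ref{thm:main} is optimal, since an algorithm
must read every field before it can return $0$. The threshold is optimal too.
If $\lambda^\nu$ is obtained from $\lambda^\mu$ by setting the field at $v$ to
zero, then $\TV(\mu,\nu)$ is the probability that $v$ is occupied under $\mu$.
Problem~\ref{prob} is therefore at least as hard as approximate counting,
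which has no FPRAS above $\lc(\Delta)$ unless
$\mathsf{NP}=\mathsf{RP}$~\cite{Sly10,SS14}.

We do not treat the critical case $\eta=0$. By the same reduction it would
require a counting FPTAS at $\lc(\Delta)$, which to our knowledge is open. We
have not optimized $C(\eta)$, and our dependence on $\Delta$ and $1/\eps$ is
worse than that of the randomized algorithms in \cite{FLY25}.

\subsection{Related work}

\paragraph{TV-distance approximation.}
The closest work is \cite{LY26}. We take two ideas from it: the characteristic
function of the log-likelihood ratio is a ratio of complex partition
functions, and it can be discarded when the phases are large. Decay of
characteristic functions also underlies the counting algorithms of Jain et
al.~\cite{JPSS22}. Avital et al.~\cite{AKVZ26} determined the distance between
product measures up to a constant factor. Our normalizing function $\Psi$ is
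the hard-core analogue of a function appearing there. Fu~\cite{Fu26} gave
deterministic algorithms for mixtures and latent-tree models by a different
method.

\paragraph{Partition-function approximation.}
Weitz~\cite{Wei06} gave a counting FPTAS below $\lc(\Delta)$ for fixed
$\Delta$. Yin and Zhang~\cite{YZ26} recently obtained time
$(n/\eps)^{O_\eta(1)}$ for all degrees. At small fields they represent the
messages of the deletion recursion by short sums of products, which they
compress greedily in an $L^2$ norm over histories. They then extrapolate
through a zero-free region, in the spirit of Barvinok~\cite{Bar16}. We use
this scheme, including its compression step. Our addition is to make it local,
so that it handles all vertices at a cost per vertex independent of $n$. The
zero-free region comes from Peters and Regts~\cite{PR19}; see
\cite{BBP21,YZ26} for uniformity in the degree. We prove the multivariate,
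degree-uniform versions that we need.

\section{Technical overview}

The Hellinger transform
$\cH(t)=\sum_I\mu(I)^{1/2-\iu t}\nu(I)^{1/2+\iu t}$ determines the distance
through
\[
  \TV(\mu,\nu)=\frac1\pi\int_0^\infty\frac{1-\Re\cH(t)}{1/4+t^2}\dd t .
\]
We compute an explicit scale $T\ge1$ with $\TV(\mu,\nu)=\Omega(1/T)$.
Frequencies far above $T$ are negligible. Far below $T$, the numerator is
nearly linear in the marginals and can be integrated in closed form. This
leaves $(\Delta/\eps)^{O(1)}$ values of $\cH$, each needed to additive error
$(\eps/\Delta)^{O(1)}$.

\paragraph{Arbitrary phases without enumeration.}
The algorithm of \cite{LY26} enumerates the spins of all vertices with a large
phase. When fields are small, or degrees large, there can be far too many such
vertices. We use two estimates that match up to constants. First, $\cH(t)$
decays exponentially in a field-weighted energy $\cE(t)$, so we may assume
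that $\cE(t)=O(\log(\Delta/\eps))$. Second, after its linear term is divided
out, the partition function is an entire function whose growth is controlled
by the same energy. Its value can therefore be extrapolated from the zero-free
region with only a polynomial loss of precision.

\paragraph{Linear time.}
We never approximate a partition function itself. Only first derivatives and
second-order Taylor remainders of $\log Z_G$ enter $\cH$, and they are needed
to an accuracy independent of $n$. Both reduce to computing marginals. For the
marginals, we restrict each message in the algorithm of \cite{YZ26} to the
vertices that a short random walk is likely to visit.

\section{Preliminaries}

Throughout, $\eta$ is fixed and $G$ has maximum degree at most $\Delta$. Set
\[
  k=\Delta+1,\qquad r=(1-\eta)\lc(\Delta).
\]
Since $\lc(\Delta)\le4/(\Delta-2)$, we have $kr\le16$. The letters $c$ and $C$
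denote positive constants that may change from line to line. They, and all
constants hidden in $O(\cdot)$, depend only on $\eta$.

We write $Z=Z_G$ and $x\cdot y=\sum_vx_vy_v$. The closed neighborhood of a
vertex or set $S$ is $N[S]$, and $H-S$ is $H$ with the vertices in $S$
deleted. Expanding products gives
\begin{equation}\label{eq:expand}
  Z(z+z')=\sum_{S\in\cI(G)}(z')^S\,Z_{G-N[S]}(z).
\end{equation}
For $\sigma>0$, define the convex tube
\[
  \cT_\sigma=\{z\in\C^V:\operatorname{dist}(z_v,[0,r])\le\sigma/k
  \text{ for all }v\}.
\]

\begin{lemma}[Uniform zero-freeness]\label{lem:zero}
There is $\rho=\rho(\eta)\in(0,1/8]$ such that, for every induced subgraph $H$
of $G$, every $S\subseteq V$, and every $z\in\cT_\rho$,
\[
  Z_H(z)\ne0,\qquad \abs{Z_{H-S}(z)}\le4^{\abs S/k}\abs{Z_H(z)} .
\]
\end{lemma}

The proof is in Appendix~\ref{app:zero}. Let $F=\log Z$ on $\cT_\rho$, with
$F(0)=0$, and let $g=\nabla F$. Then $g_v=Z_{G-N[v]}/Z$. Deleting a vertex
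decreases $Z_H(\lambda)$ by a factor of at most $1+r$ when
$\lambda\in[0,r]^V$. Hence
\begin{equation}\label{eq:gbounds}
  \abs{g_v}\le4\ \text{ on }\cT_\rho,\qquad
  \e^{-16}\le g_v\le1\ \text{ on }[0,r]^V.
\end{equation}
The occupation probability of $v$ under $\mu_{G,\lambda}$ is
$\lambda_vg_v(\lambda)$.

The next lemma is a standard form of Barvinok's method that tolerates inexact
function values. It is proved in Appendix~\ref{app:extra}.

\begin{lemma}[Extrapolation]\label{lem:extra}
Fix $\sigma\in(0,1]$. For $\delta\in(0,1/2)$, one can compute, in time
polynomial in $\log(1/\delta)$, a family of $O_\sigma(\log(1/\delta))$ points
$w_j$ and coefficients $c_j$ with $\abs{w_j}\le\sigma$ and
$\sum_j\abs{c_j}\le\delta^{-O_\sigma(1)}$, such that
\[
  \Bigl|f(1)-\sum_jc_jf(w_j)\Bigr|\le\delta M
\]
whenever $f$ is analytic and bounded by $M$ on the $\sigma$-neighborhood of
$[0,1]$.
\end{lemma}

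We also use linear-time selection~\cite{BFPRT73} and Finner's
inequality~\cite{Fin92}. The latter says that if $f_1,\dots,f_n$ are
nonnegative functions of independent random variables, and each variable is
read by at most $k$ of them, then
$\E\prod_if_i\le\prod_i(\E f_i^k)^{1/k}$.

\section{The deterministic framework}

\subsection{Growth and phase damping}

For $\lambda\in[0,r]^V$, define
\[
  Q_\lambda(x)=\frac{Z(\lambda+x)}{Z(\lambda)}\,\e^{-g(\lambda)\cdot x},
  \qquad
  q_\lambda(x)=F(\lambda+x)-F(\lambda)-g(\lambda)\cdot x .
\]
The function $Q_\lambda$ is entire. The remainder $q_\lambda(x)$ is defined
when $\lambda+x\in\cT_\rho$, and then $Q_\lambda(x)=\e^{q_\lambda(x)}$.

\begin{lemma}[Growth]\label{lem:growth}
Let $\lambda\in[0,r]^V$ and $x\in\C^V$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item For $z\in\cT_{\rho/2}$,
$\abs{x^{\mathsf T}\nabla^2F(z)x}\le Ck\norm x_2^2$. Consequently,
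$\abs{q_\lambda(x)}\le Ck\norm x_2^2$ if $\lambda+x\in\cT_{\rho/2}$.
\item For every $x$, $\abs{Q_\lambda(x)}\le\exp(Ck\norm x_2^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gbounds} and Cauchy's estimate, the derivative of $g_v$ at
$z\in\cT_{\rho/2}$ in any direction $\xi$ has modulus at most
$8k\norm\xi_\infty/\rho$. The symmetric matrix $\nabla^2F(z)$ thus has
absolute row sums at most $8k/\rho$. This and Taylor's formula give (i).

For (ii), write $x=x'+x''$, where $x''$ consists of the entries of modulus
greater than $\rho/(2k)$. Then $\lambda+x'\in\cT_{\rho/2}$ and
$\norm{x''}_1\le2k\norm x_2^2/\rho$. By \eqref{eq:expand} and
Lemma~\ref{lem:zero},
\[
  \abs{Z(\lambda+x)}\le\abs{Z(\lambda+x')}\prod_v(1+4\abs{x''_v}).
\]
Hence $\abs{Q_\lambda(x)}\le\abs{Q_\lambda(x')}\e^{5\norm{x''}_1}$, and (i)
applies to $x'$.
\end{proof}

The proof of the next lemma uses the random thinning familiar from the field
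dynamics~\cite{CFYZ21}.

\begin{lemma}[Phase damping]\label{lem:damp}
For $\lambda\in[0,r]^V$ and $\theta\in\R^V$, write $\lambda\e^{\iu\theta}$ for
the vector $(\lambda_v\e^{\iu\theta_v})_v$. Then
\[
  \abs{Z(\lambda\e^{\iu\theta})}
  \le Z(\lambda)\exp\Bigl(-c\sum_v\lambda_v(1-\cos\theta_v)\Bigr).
\]
\end{lemma}

\begin{proof}
Put $e_v=\lambda_v(1-\cos\theta_v)\le32/k$. Let $p\in(0,1)$ and let $H$ be an
induced subgraph. Apply Lemma~\ref{lem:growth}(ii) to $H$ at the base point
$p\lambda$, with $x_v=p\lambda_v(\e^{\iu\theta_v}-1)$. Here $\Re x_v=-pe_v$
and $k\abs{x_v}^2\le32p^2e_v$. By \eqref{eq:gbounds},
\[
  \frac{\abs{Z_H(p\lambda\e^{\iu\theta})}}{Z_H(p\lambda)}
  \le\exp\Bigl((Cp^2-\e^{-16}p)\sum_{v\in V(H)}e_v\Bigr)
  =\exp\Bigl(-c_1\sum_{v\in V(H)}e_v\Bigr),
\]
where $c_1>0$ once we fix a small enough constant $p$.

Draw $I\sim\mu_{G,\lambda}$, and form $S\subseteq I$ by keeping each vertex
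independently with probability $1-p$. A given independent set $S$ has
probability $((1-p)\lambda)^SZ_{G-N[S]}(p\lambda)/Z(\lambda)$. Thus
\eqref{eq:expand}, with $z=p\lambda\e^{\iu\theta}$ and
$z'=(1-p)\lambda\e^{\iu\theta}$, gives
\[
  \frac{\abs{Z(\lambda\e^{\iu\theta})}}{Z(\lambda)}
  \le\E\exp\Bigl(-c_1\sum_{v\notin N[S]}e_v\Bigr).
\]
Every conditional occupation probability of $v$ is at most
$\lambda_v/(1+\lambda_v)$. We can therefore couple $I\subseteq Y$, where $Y$
contains the vertices independently with these probabilities. Replacing $S$ by
$Y$ only increases the right-hand side. Let
$f_v=\exp(-c_1e_v\one_{\{N[v]\cap Y=\emptyset\}})$. The event in the indicator
has probability at least $(1+r)^{-k}\ge\e^{-16}$. Since $ke_v\le32$,
\[
  \E f_v^k\le1-\e^{-16}(1-\e^{-c_1ke_v})\le\e^{-cke_v}.
\]
Each coordinate of $Y$ is read by at most $k$ of the $f_v$, so Finner's
inequality completes the proof.
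\end{proof}

\subsection{The Hellinger transform}

Fix distinct $\lambda^\mu,\lambda^\nu\in[0,r]^V$, and put
\[
  \bl_v=\frac{\lambda^\mu_v+\lambda^\nu_v}2,\quad
  m_v=\sqrt{\lambda^\mu_v\lambda^\nu_v},\quad
  d_v=\lambda^\nu_v-\lambda^\mu_v,\quad
  \beta_v=\frac{\abs{d_v}}{2\bl_v},\quad
  a_v=\log\frac{\lambda^\nu_v}{\lambda^\mu_v}.
\]
We take $\beta_v=0$ if $\bl_v=0$, and $a_v=0$ if $m_v=0$. Then $\beta_v\le1$
and $m_v=\bl_v(1-\beta_v^2)^{1/2}$. Together with the inequality
$\sqrt{xy}\,\abs{\log(x/y)}\le\abs{x-y}$ for $x,y>0$, this gives
\begin{equation}\label{eq:elem}
  \tfrac12\bl_v\beta_v^2\le\bl_v-m_v\le\bl_v\beta_v^2,
  \qquad m_v\abs{a_v}\le\abs{d_v}.
\end{equation}
For $t\ge0$, let $\br t=\max\{1,t\}$, and define
\[
  z_v(t)=m_v\e^{\iu ta_v},\qquad
  x(t)=z(t)-m,\qquad
  y(t)=z(t)-\bl-\iu td,
\]
\[
  \Lambda_v(t)=-\Re y_v(t)=\bl_v-m_v\cos(ta_v)\ge0,\qquad
  \cE(t)=\sum_v\Lambda_v(t).
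\]
Summing over the common support of $\mu$ and $\nu$, set
\[
  \cH(t)=\sum_I\mu(I)^{1/2-\iu t}\nu(I)^{1/2+\iu t}
  =\frac{Z(z(t))}{Z(\lambda^\mu)^{1/2-\iu t}Z(\lambda^\nu)^{1/2+\iu t}} .
\]
Expanding all three partition functions about $m$ gives the exact identity
\begin{equation}\label{eq:factor}
\begin{aligned}
  \cH(t)&=Q_m(x(t))\,\e^{A(t)},\\
  A(t)&=g(m)\cdot y(t)-(\tfrac12-\iu t)\,q_m(\lambda^\mu-m)
        -(\tfrac12+\iu t)\,q_m(\lambda^\nu-m).
\end{aligned}
\end{equation}
Since $m_v$ lies between $\lambda_v^\mu$ and $\lambda_v^\nu$, both remainders
in $A(t)$ are $O(k\norm d_2^2)$ by Lemma~\ref{lem:growth}(i).

\begin{lemma}\label{lem:H}
The function $\cH$ is $2\TV(\mu,\nu)$-Lipschitz and satisfies
$\abs{\cH(t)}\le\e^{-c\cE(t)}$. Moreover,
\begin{equation}\label{eq:integral}
  \TV(\mu,\nu)=\frac1\pi\int_0^\infty\frac{1-\Re\cH(t)}{1/4+t^2}\dd t .
\end{equation}
\end{lemma}

\begin{proof}
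We use the classical integral
\begin{equation}\label{eq:cauchy}
  \frac1\pi\int_0^\infty\frac{\cos(tu)}{s^2+t^2}\dd t
  =\frac{\e^{-s\abs u}}{2s}\qquad(s>0,\ u\in\R).
\end{equation}
With $s=1/2$ and $u=\log(\nu(I)/\mu(I))$, it shows that the right-hand side of
\eqref{eq:integral} is $1-\sum_I\min\{\mu(I),\nu(I)\}=\TV(\mu,\nu)$. Next,
\[
  \abs{\cH'(t)}\le\sum_I\sqrt{\mu(I)\nu(I)}\,
  \Bigl|\log\frac{\nu(I)}{\mu(I)}\Bigr|\le2\TV(\mu,\nu).
\]

Lemma~\ref{lem:damp} gives
$\abs{\cH(t)}\le\cH(0)\exp(-c\sum_vm_v(1-\cos(ta_v)))$. It remains to prove
$\cH(0)\le\exp(-c\sum_v(\bl_v-m_v))$. By continuity we may assume that all
fields are positive. Applying Lemma~\ref{lem:damp} with $\theta=ha$ and
letting $h\to0$ yields
\[
  \operatorname{Var}_{I\sim\mu_{G,\lambda}}\Bigl(\sum_{v\in I}a_v\Bigr)
  \ge c\sum_v\lambda_va_v^2\qquad(\lambda\in[0,r]^V).
\]
Along the path $\lambda_v(u)=\lambda_v^\mu\e^{ua_v}$, $u\in[0,1]$, this says
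that $\log Z(\lambda(u))-c\sum_v\lambda_v(u)$ is convex in $u$. Comparing its
value at $1/2$ with the mean of its endpoint values proves the claim.
\end{proof}

\subsection{Normalization and a lower bound}

Define
\[
  \Psi(t)=\sum_v\bl_v\min\{t\beta_v,\,t^2\beta_v^2\},\qquad
  T=\min\{t\ge1:\Psi(t)\ge1\}.
\]
Then $\Psi(1)=\sum_v\bl_v\beta_v^2$, $\Psi(T)=\max\{1,\Psi(1)\}$, and
\begin{equation}\label{eq:scaling}
  u\Psi(t)\le\Psi(ut)\le u^2\Psi(t)\qquad(u\ge1).
\end{equation}
The function $\Psi$ is increasing and piecewise quadratic, with breakpoints
$1/\beta_v$. We find $T$ in $O(n)$ time by testing the median of the remaining
breakpoints, merging the terms whose form is thereby decided, and repeating.

\begin{lemma}\label{lem:scale}
For every $t\ge0$, the following hold.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\Psi(1)/2\le\cE(t)\le\norm{y(t)}_1\le C\Psi(\br t)$.
\item $k\norm d_2^2\le64\Psi(1)$. If $T>1$, then also $\norm d_2\le5/T$.
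\item $\TV(\mu,\nu)\ge c/T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first inequality follows from \eqref{eq:elem}, and the second is
immediate. Also by \eqref{eq:elem},
$\abs{y_v(t)}\le\bl_v\beta_v^2+2t\abs{d_v}\le5\br t\bl_v\beta_v$. This
suffices when $\beta_v\ge1/2$. If $\beta_v<1/2$, then
$\abs{a_v}=2\operatorname{artanh}\beta_v\in[2\beta_v,3\beta_v]$ and
$d_v=2m_v\sinh(a_v/2)$. The decomposition
\[
  y_v(t)=(m_v-\bl_v)+m_v(\e^{\iu ta_v}-1-\iu ta_v)+\iu t(m_va_v-d_v)
\]
then gives the additional bound $\abs{y_v(t)}\le C\br t^2\bl_v\beta_v^2$.

(ii) We have $\norm d_2^2=4\sum_v\bl_v^2\beta_v^2$ and $k\bl_v\le16$, which
gives the first bound. If $T>1$, then $\Psi(T)=1$. The vertices with
$T\beta_v\le1$ contribute at most $r/T^2\le4/T^2$ to
$\sum_v\bl_v^2\beta_v^2$. The other vertices satisfy
$\sum\bl_v\beta_v\le1/T$, so they contribute at most $1/T^2$.

(iii) If $T=1$, then $\cE(t)\ge1/2$ for all $t$, and Lemma~\ref{lem:H} gives
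$\TV(\mu,\nu)\ge1-\e^{-c/2}$. Suppose that $T>1$. By (i), $\cE\le C$ on
$[0,T]$, so $1-\Re\cH\ge1-\e^{-c\cE}\ge c'\cE$ on this interval. The integrand
of \eqref{eq:integral} is nonnegative everywhere. Since $\Psi(T)=1$, it
suffices to show, for each $v$ with $\beta_v>0$, that
\[
  \int_0^T\frac{\Lambda_v(t)}{1/4+t^2}\dd t
  \ge c\,\bl_v\min\{\beta_v,T\beta_v^2\}.
\]
If $\beta_v\ge1/2$, use $\Lambda_v\ge\bl_v/8$ on $[0,1]$. Otherwise
$m_v\ge\bl_v/2$, and $\abs{ta_v}\le3$ for $t\le\min\{T,1/\beta_v\}$. In this
range, $1-\cos(ta_v)\ge2t^2a_v^2/\pi^2$. With \eqref{eq:elem}, this gives
$\Lambda_v(t)\ge c\bl_v\beta_v^2(1+t^2)$, and integrating over the range
proves the bound.
\end{proof}

\begin{lemma}[Linearization]\label{lem:linear}
If $T>1$, then for every $t\ge0$,
\[
  \Bigl|1-\Re\cH(t)-\sum_vg_v(m)\Lambda_v(t)\Bigr|\le C\,(k\br t/T)^2 .
\]
\end{lemma}

\begin{proof}
Put $\tau=k\br t/T$. By Lemma~\ref{lem:scale}(i) and \eqref{eq:scaling},
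$\norm{y(t)}_1\le C(\tau+\tau^2)$. If $\tau\ge\rho/10$, the claim follows from
this and $\abs{\cH(t)}\le1$. Otherwise, \eqref{eq:elem} and
Lemma~\ref{lem:scale}(ii) give
$\norm{x(t)}_2\le t\norm d_2\le5\tau/k$, so $m+x(t)\in\cT_{\rho/2}$. By
\eqref{eq:factor} and Lemma~\ref{lem:growth}(i),
\[
  \cH(t)=\exp\bigl(g(m)\cdot y(t)+O(\tau^2)\bigr)=1+g(m)\cdot y(t)+O(\tau^2).
\]
Take real parts.
\end{proof}

\subsection{The oracle reduction}

\begin{proposition}\label{prop:reduction}
Suppose that, for $\delta\in(0,1/4)$, each of the following can be computed
deterministically to additive error $\delta$ in time $n(k/\delta)^C$:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item all coordinates of $g(m)$;
\item the value $\cH(t)$, for any given $t\in[0,T/\delta]$.
\end{enumerate}
Then $\TV(\mu,\nu)$ can be deterministically approximated within relative
error $\eps$ in time $n(k/\eps)^{O(1)}$.
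\end{proposition}

\begin{proof}
Let $\eps'$ be a small constant multiple of $\eps$, and set
\[
  s=\max\Bigl\{\frac12,\frac{\eps'T}{k^2}\Bigr\},\qquad
  \mathcal K(t)=\frac1{1/4+t^2}-\frac1{s^2+t^2}\ge0 .
\]
By \eqref{eq:integral}, $\TV(\mu,\nu)=I_1+I_2$, where
\[
  I_1=\frac1\pi\int_0^\infty(1-\Re\cH(t))\,\mathcal K(t)\dd t\ge0,\qquad
  I_2=\frac1\pi\int_0^\infty\frac{1-\Re\cH(t)}{s^2+t^2}\dd t\ge0 .
\]
We approximate each part with error $O(\eps'\TV(\mu,\nu))$. Recall from
Lemma~\ref{lem:scale}(iii) that $1/T=O(\TV(\mu,\nu))$.

If $s=1/2$, then $I_1=0$. Otherwise $T>1$. By \eqref{eq:cauchy},
\[
  \ell_v:=\frac1\pi\int_0^\infty\Lambda_v(t)\mathcal K(t)\dd t
  =\frac{\abs{d_v}}2-\frac{\bl_v-m_v\e^{-s\abs{a_v}}}{2s}\ge0 .
\]
Since $\br t^2\mathcal K(t)\le4s^2/(s^2+t^2)$, Lemma~\ref{lem:linear} gives
\[
  \Bigl|I_1-\sum_vg_v(m)\ell_v\Bigr|\le\frac{Ck^2s}{T^2}=\frac{C\eps'}T .
\]
As $g_v(m)\ge\e^{-16}$, it follows that $\sum_v\ell_v=O(\TV(\mu,\nu))$. Hence
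computing each $g_v(m)$ to error $\eps'$ is enough to approximate $I_1$.

For $I_2$, divide $[0,T/\eps']$ into $M=\lceil k^2/(\eps')^3\rceil$ equal
intervals $[t_j,t_{j+1}]$. Each has length at most $\eps's$. Compute
$\widehat\cH(t_j)$ using (ii) with $\delta=(\eps'/k)^2$, and set
\[
  \widehat I_2=\sum_{j=0}^{M-1}\bigl(1-\Re\widehat\cH(t_j)\bigr)\,
  \frac{\arctan(t_{j+1}/s)-\arctan(t_j/s)}{\pi s}.
\]
The omitted tail is at most $\eps'/T$. The kernel $1/(\pi(s^2+t^2))$ has total
mass $1/(2s)$ on $[0,\infty)$. By the Lipschitz bound in Lemma~\ref{lem:H},
replacing $\cH(t)$ by $\cH(t_j)$ therefore costs at most $\eps'\TV(\mu,\nu)$.
The oracle errors cost at most $\delta/(2s)\le\eps'/T$.

Return the sum of the two estimates. The algorithm makes one call of type (i)
and $M$ calls of type (ii), and does $O(n+M)$ other work.
\end{proof}

\section{The algorithm in the uniqueness regime}

We now construct the oracles. In the first two lemmas, the entries of $z$ are
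read on demand, each at unit cost. Local computations share a work array of
length $n$, which is allocated once and whose used cells are cleared after
each call.

\subsection{Local marginal oracle}

\begin{lemma}\label{lem:small}
Let $\norm z_\infty\le\rho/k$, let $U\subseteq V$ be nonempty, and let
$\delta\in(0,1/2)$. All values $g_v(z)$, $v\in U$, can be computed to additive
error $\delta$ in time
\begin{equation}\label{eq:localtime}
  \min\bigl\{n,\ \abs U\,k^{C\log(1/\delta)}\bigr\}\cdot(k/\delta)^{C}.
\end{equation}
\end{lemma}

\begin{proof}
Order the vertices. For $D\subseteq V$ and $s\in N[u]$, write
\[
  g_u^D=\frac{Z_{G-D-N[u]}(z)}{Z_{G-D}(z)},\qquad
  E_{u,s}=\{s'\in N[u]:s'<s\}.
\]
Let $\chi_S(D)=\one_{\{S\cap D=\emptyset\}}$. Deleting the vertices of $N[u]$
one at a time gives
\begin{equation}\label{eq:rec}
  g_u^D=\prod_{s\in N[u]}
  \Bigl(1-z_s\,\chi_{\{s\}}(D)\,g_s^{D\cup E_{u,s}}\Bigr).
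\end{equation}
Here $\abs{z_s}\le1/(8k)$, and $\abs{g_u^D}\le4$ by Lemma~\ref{lem:zero}. We
use the parameters
\[
  L=\Bigl\lceil\log_2\frac{20}\delta\Bigr\rceil,\qquad
  \theta=\frac\delta{16Lk},\qquad
  N_0=\frac{2k(L+1)}\theta,
\]
\[
  \gamma=\frac\delta{4LN_0},\qquad
  \theta'=\frac\gamma{8(L+1)N_0},\qquad
  \gamma'=\frac\gamma{4k(L+1)}.
\]
They and their reciprocals are at most $(k/\delta)^{O(1)}$, and
$4k\gamma'\le\theta$.

\smallskip\noindent\emph{Step 1: Local sets.}
Let $P(u,s)=\one_{\{s\in N[u]\}}/k$ and $\Gamma=\sum_{j=0}^LP^j$. Both matrices
are symmetric, with row sums at most $1$ and $L+1$, respectively. We compute a
set $B_u$ satisfying
\[
  \{s:\Gamma(u,s)\ge\theta\}\subseteq B_u
  \subseteq\{s:\Gamma(u,s)\ge\theta/2\}
\]
by a truncated random walk, as in \cite{ST13}. Starting from the indicator of
$u$, apply $P$ a total of $L$ times, and after each application erase the
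entries below $\theta/(2L^2)$. Each iterate has at most $2L^2/\theta$ nonzero
entries. Since $P$ does not increase the supremum norm, the sum of the
iterates underestimates $\Gamma(u,\cdot)$ by at most $\theta/2$ in each
coordinate. Let $B_u$ be the set on which this sum is at least $\theta/2$.
Construct $W_u$ in the same way, with $\theta'$ in place of $\theta$. Both sets
contain $u$ and take $(k/\delta)^{O(1)}$ time to find. By the symmetry of
$\Gamma$,
\begin{equation}\label{eq:overlap}
  \abs{N[B_u]}\le N_0,\qquad \#\{u:b\in N[B_u]\}\le N_0\quad(b\in V).
\end{equation}

\smallskip\noindent\emph{Step 2: Lists.}
A \emph{list} $f$ is a finite sequence of pairs $(c_i,S_i)$, with $c_i\in\C$
and $S_i\subseteq V$. It represents the function
$f(D)=\sum_ic_i\chi_{S_i}(D)$. Its \emph{weight} and its \emph{load} at $s$
are
\[
  \wt(f)=\sum_i\abs{c_i},\qquad J_f(s)=\sum_{i:\,s\in S_i}\abs{c_i}.
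\]
Lists are multiplied term by term, using $\chi_S\chi_{S'}=\chi_{S\cup S'}$.
Weights multiply, and $J_{ff'}\le J_f\wt(f')+\wt(f)J_{f'}$. The restriction
$f|_B$ replaces each $S_i$ by $S_i\cap B$. It represents $D\mapsto f(D\cap B)$,
preserves the weight, and does not increase any load. Moreover,
\begin{equation}\label{eq:restrict}
  \abs{f(D)-f(D\cap B)}\le\sum_{s\in D\setminus B}J_f(s).
\end{equation}

A \emph{walk} is a sequence $h=(v_0,\dots,v_j)$ with $0\le j\le L$ and
$v_{i+1}\in N[v_i]$. Give it the mass $p(h)=k^{-j}$ and the deleted set
$D(h)=\bigcup_{i<j}E_{v_i,v_{i+1}}$, so that $\abs{D(h)}\le Lk$. Define the
seminorm
\[
  \norm f_u^2=\sum_hp(h)\abs{f(D(h))}^2,
\]
where $h$ ranges over the walks that stay in $W_u$ and end at $u$. These walks
have total mass at most $L+1$. Since
$\chi_S(D(h))=\prod_{i<j}\chi_S(E_{v_i,v_{i+1}})$, the corresponding inner
product of $\chi_S$ and $\chi_{S'}$, for $S,S'\subseteq B_u$, is computed
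exactly in $(k/\delta)^{O(1)}$ time by dynamic programming over
$W_u\times\{0,\dots,L\}$.

\smallskip\noindent\emph{Step 3: Compression.}
Let $f$ be a list with $0<\wt(f)\le2$ and all its sets inside $B_u$. We
compute a list $\widetilde f$ with $M=\lceil4(L+1+N_0)/(\gamma')^2\rceil$
terms, and with sets inside $B_u$, such that
\begin{equation}\label{eq:compress}
  \wt(\widetilde f)=\wt(f),\qquad
  \norm{\widetilde f-f}_u\le\gamma',\qquad
  J_{\widetilde f}\le J_f+\gamma'.
\end{equation}
We use the greedy procedure of \cite{YZ26}, a derandomization of Maurey's
sampling argument, with extra coordinates to record the loads.

Discard terms with $c_i=0$. To term $i$, assign the probability
$\abs{c_i}/\wt(f)$ and the vector
$\psi_i=\bigl((c_i/\abs{c_i})\chi_{S_i},\one_{S_i}\bigr)$. Use
$\norm\cdot_u$ on the first component and the Euclidean norm on the second, so
that $\norm{\psi_i}^2\le L+1+N_0$. The mean vector is
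$\bar\psi=(f,J_f)/\wt(f)$. Choose $i_1,\dots,i_M$ in turn, with $i_j$
minimizing $\norm{\sum_{l\le j}(\psi_{i_l}-\bar\psi)}^2$. A random choice
would increase this quantity by at most $L+1+N_0$ in expectation, so its final
value is at most $M(L+1+N_0)$. The terms
$\bigl(\wt(f)c_{i_j}/(M\abs{c_{i_j}}),S_{i_j}\bigr)$ therefore satisfy
\eqref{eq:compress}. The time is polynomial in $k/\delta$ and the length of
$f$.

\smallskip\noindent\emph{Step 4: The algorithm.}
Let $f_u^0$ be the list $(1,\emptyset)$. For $1\le\ell\le L$ and $s\in N[u]$,
let $\phi_{u,s}^\ell$ consist of $(1,\emptyset)$ and one term
\[
  \bigl(-z_sc_i\chi_{S_i}(E_{u,s}),\ S_i\cup\{s\}\bigr)
\]
for each term $(c_i,S_i)$ of $f_s^{\ell-1}$. It represents
$1-z_s\chi_{\{s\}}(D)f_s^{\ell-1}(D\cup E_{u,s})$. To obtain $f_u^\ell$, start
from $(1,\emptyset)$ and multiply by the lists $\phi^\ell_{u,s}|_{B_u}$ one at
a time, compressing after each multiplication. For $v\in U$, return
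$f_v^L(\emptyset)$.

By induction, each factor has weight at most $1+1/(4k)$, and each product of
the factors at $u$ has weight at most $2$. In particular, compression is
always applicable. Each $f_u^\ell$ takes $(k/\delta)^{O(1)}$ time. Only
vertices $u$ within distance $L$ of $U$ are needed, and there are at most
$\min\{n,\abs Uk^L\}$ of them. This proves the time bound.

\smallskip\noindent\emph{Step 5: The error at one vertex.}
Let $\Pi_u^\ell=\prod_{s\in N[u]}\phi_{u,s}^\ell$ be the full product, without
restriction or compression. It is used only in the analysis. The later factors
amplify each compression error by at most $2$, so
\begin{equation}\label{eq:l2}
  \bigl\|f_u^\ell-\Pi_u^\ell|_{B_u}\bigr\|_u\le2k\gamma'.
\end{equation}
Likewise, the product rule for loads shows that both $J_{f_u^\ell}(b)$ and
$J_{\Pi_u^\ell}(b)$ are at most
\[
  2\sum_{s\in N[u]}J_{\phi^\ell_{u,s}}(b)+2k\gamma'
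  \le\frac14\sum_sP(u,s)J_{f_s^{\ell-1}}(b)+\frac12P(u,b)+2k\gamma'.
\]
By induction on $\ell$, both are at most
$\sum_{j=1}^\ell P^j(u,b)+4k\gamma'$. For $b\notin B_u$ this is at most
$2\theta$. Hence \eqref{eq:restrict} gives
\begin{equation}\label{eq:localize}
  \abs{\Pi_u^\ell(D)-\Pi_u^\ell(D\cap B_u)}\le2\theta\abs D .
\end{equation}

The residual $e_u^\ell(D)=\abs{f_u^\ell(D)-\Pi_u^\ell(D\cap B_u)}$ is at most
$4$ and depends only on $D\cap B_u$. We claim that
\begin{equation}\label{eq:residual}
  \sum_{h\text{ from }N[B_u]\text{ to }u}p(h)\,e_u^\ell(D(h))\le\gamma .
\end{equation}
By \eqref{eq:l2} and Cauchy--Schwarz, the walks that stay in $W_u$ contribute
at most $2k\gamma'\sqrt{L+1}\le\gamma/2$. The remaining walks have total mass
at most
\[
  \sum_{b\in N[B_u]}\ \sum_{s\notin W_u}\Gamma(b,s)\Gamma(s,u)
  \le N_0(L+1)\theta'=\gamma/8,
\]
so they contribute at most $\gamma/2$ as well.

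\smallskip\noindent\emph{Step 6: The error at the root.}
Put $\err_u^\ell(D)=\abs{f_u^\ell(D)-g_u^D}$, so that $\err_u^0\le5$. All
factors of $\Pi_u^\ell(D)$ and of \eqref{eq:rec} are within $1/(2k)$ of $1$.
Comparing the two products factor by factor, and using \eqref{eq:localize}, we
obtain
\[
  \err_u^\ell(D)\le e_u^\ell(D)+2\theta\abs D
  +\frac12\sum_{s\in N[u]}P(u,s)\err_s^{\ell-1}(D\cup E_{u,s}).
\]
Iteration gives
\[
  \err_v^L(\emptyset)\le5\cdot2^{-L}+4\theta Lk+\sum_{j=0}^{L-1}2^{-j}\Sigma_j,
  \qquad
  \Sigma_j=\sum_{\substack{h=(v_0,\dots,v_j)\\v_0=v}}
  p(h)\,e_{v_j}^{L-j}(D(h)).
\]

Consider a walk in $\Sigma_j$ ending at $u$. Let $i$ be the first index with
$v_i\in N[B_u]$, and let $h'=(v_i,\dots,v_j)$. The sets deleted by the earlier
steps do not meet $B_u$. Thus $e_u^{L-j}(D(h))=e_u^{L-j}(D(h'))$. Summing over
$i$ and $b=v_i$, and applying \eqref{eq:residual} and \eqref{eq:overlap},
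gives
\[
  \Sigma_j\le\sum_{i=0}^j\sum_bP^i(v,b)\sum_{u:\,b\in N[B_u]}\gamma
  \le LN_0\gamma=\delta/4 .
\]
Consequently, $\err_v^L(\emptyset)\le\delta/4+\delta/4+\delta/2=\delta$.
\end{proof}

\begin{lemma}\label{lem:gradient}
The conclusion of Lemma~\ref{lem:small} holds, with a larger $C$, for every
$z\in\cT_{\rho/2}$.
\end{lemma}

\begin{proof}
We have $\norm z_\infty\le17/k$, and $\cT_{\rho/2}$ is convex and contains
$0$. Hence $wz\in\cT_\rho$ whenever $w$ is within $\sigma=\rho/34$ of $[0,1]$.
On this set, $w\mapsto g_v(wz)$ is analytic and bounded by $4$. For
$\abs w\le\sigma$, we have $\norm{wz}_\infty\le\rho/k$. Apply
Lemma~\ref{lem:extra} with accuracy $\delta/8$, and use Lemma~\ref{lem:small}
to compute the values at its nodes to error $\delta^{C}$.
\end{proof}

\subsection{Second-order oracles}

\begin{lemma}\label{lem:remainder}
Let $\lambda\in[0,r]^V$, $\lambda+x\in\cT_{\rho/4}$, and $\delta\in(0,1/2)$.
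One can compute $q_\lambda(x)$ to additive error $\delta k\norm x_2^2$ in time
$n(k/\delta)^C$.
\end{lemma}

\begin{proof}
After rescaling $\delta$, it suffices to achieve error
$O(\delta k\norm x_2^2)$. Taylor's formula gives
\[
  q_\lambda(x)=\int_0^1(1-u)\,x^{\mathsf T}\nabla^2F(\lambda+ux)\,x\dd u .
\]
Since $\norm x_\infty\le17/k$, the point $\lambda+ux$ stays in $\cT_{\rho/2}$
for all complex $u$ within $\rho/68$ of $[0,1]$. By Lemma~\ref{lem:growth}(i)
and Cauchy's estimate, the integrand is $O(k\norm x_2^2)$-Lipschitz. A Riemann
sum with $\lceil1/\delta\rceil$ nodes reduces the task to approximating
$x^{\mathsf T}\nabla^2F(z)x$ for $z\in\cT_{\rho/4}$.

Rank the vertices by decreasing $\abs{x_v}$. For $0\le i\le\log_2n$, let $V_i$
contain the vertices with rank in $[2^i,2^{i+1})$, and let $x_i^*$ be the
modulus at rank $2^i$. Repeated selection finds these groups in total time
$O(n)$. By monotonicity,
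\begin{equation}\label{eq:condense}
  \sum_i2^i(x_i^*)^2\le2\norm x_2^2 .
\end{equation}
Let $\xi^i$ equal $x$ on $V_i$, $2x$ on all later groups, and $0$ elsewhere.
The symmetry of the Hessian gives
\[
  x^{\mathsf T}\nabla^2F(z)x
  =\sum_i\sum_{v\in V_i}x_v\,
  \frac{\mathrm d}{\mathrm dw}g_v(z+w\xi^i)\Big|_{w=0}.
\]

Ignore the groups with $x_i^*=0$. For $\abs w\le w_i:=\rho/(8kx_i^*)$, the
point $z+w\xi^i$ lies in $\cT_{\rho/2}$, so $\abs{g_v(z+w\xi^i)}\le4$. Use
Lemma~\ref{lem:gradient} with $U=V_i$ to evaluate this function at $w=0$ and
$w=\delta w_i$, to error $\delta^2$. The difference quotient approximates the
derivative to error $O(\delta/w_i)=O(\delta kx_i^*)$. By \eqref{eq:condense},
the total error is $O(\delta k\norm x_2^2)$.

The entries of $z+w\xi^i$ are generated on demand. By \eqref{eq:localtime},
with $K=k^{C\log(1/\delta)}$, the total time is $(k/\delta)^{O(1)}$ times
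\[
  \sum_{0\le i\le\log_2n}\min\{n,2^iK\}\le n(\log_2K+3).
\]
This is within the stated bound.
\end{proof}

The next lemma allows $\lambda+x$ to lie outside the zero-free region.

\begin{lemma}\label{lem:Q}
Let $\lambda\in[0,r]^V$, $\norm x_\infty\le32/k$, and $\delta\in(0,1/2)$. One
can compute $Q_\lambda(x)$ to additive error $\delta$ in time
$n\bigl(k\exp(k\norm x_2^2)/\delta\bigr)^C$.
\end{lemma}

\begin{proof}
The function $f(w)=Q_\lambda(wx)$ is entire. By Lemma~\ref{lem:growth}(ii), it
is bounded by $M=\exp(Ck\norm x_2^2)$ on $\abs w\le2$. Apply
Lemma~\ref{lem:extra} with $\sigma=\rho/128$ and accuracy $\delta/(2M)$. At
each node, $\lambda+w_jx\in\cT_{\rho/4}$, so $f(w_j)=\exp(q_\lambda(w_jx))$.
It suffices to know these exponents to additive error $(\delta/M)^{O(1)}$,
which Lemma~\ref{lem:remainder} achieves in the stated time.
\end{proof}

\subsection{All-frequency oracle}

\begin{lemma}\label{lem:Horacle}
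For $\delta\in(0,1/4)$ and $t\in[0,T/\delta]$, one can compute $\cH(t)$ to
additive error $\delta$ in time $n(k/\delta)^C$.
\end{lemma}

\begin{proof}
Put $K=c^{-1}\log(1/\delta)\ge1$, where $c\le1$ is the constant in
Lemma~\ref{lem:H}. Compute $\cE(t)$ in $O(n)$ time. If $\cE(t)\ge K$, then
$\abs{\cH(t)}\le\delta$, and we return $0$.

Suppose that $\cE(t)<K$. By Lemma~\ref{lem:scale}(i), $\Psi(1)\le2K$. Hence
$\Psi(T)\le2K$, and \eqref{eq:scaling} gives $\Psi(\br t)\le2K/\delta^2$. We
also have $\norm{x(t)}_\infty\le32/k$ and
\[
  k\norm{x(t)}_2^2=2k\sum_vm_v^2(1-\cos(ta_v))\le32K,\qquad
  k\norm d_2^2\le128K .
\]
Since $\Re(g(m)\cdot y(t))\le0$ and the two remainders in $A(t)$ are real,
$\Re A(t)\le CK$. Both factors in \eqref{eq:factor} therefore have modulus at
most $\e^{CK}=\delta^{-O(1)}$. It suffices to compute $Q_m(x(t))$ and $A(t)$
to additive error $\delta^{C'}$ for a large enough constant $C'$.

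Lemma~\ref{lem:Q} does this for $Q_m(x(t))$, because
$\exp(k\norm{x(t)}_2^2)\le\delta^{-O(1)}$. For $A(t)$, Lemma~\ref{lem:scale}
and \eqref{eq:scaling} give
\[
  \norm{y(t)}_1\le\frac{CK}{\delta^2},\qquad
  \br t\,k\norm d_2^2\le64\br t\Psi(1)\le64\Psi(\br t)\le\frac{CK}{\delta^2}.
\]
So it is enough to compute $g(m)$ by Lemma~\ref{lem:gradient}, and the two
remainders by Lemma~\ref{lem:remainder}, with accuracy parameter
$\delta^{O(1)}$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:marginals}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\lambda^\mu=\lambda^\nu$, return $0$. Otherwise, Lemma~\ref{lem:gradient}
with $U=V$ and Lemma~\ref{lem:Horacle} provide the two oracles of
Proposition~\ref{prop:reduction}. That proposition gives the required
approximation in time $n(\Delta/\eps)^{C}$. The output is positive, since
$\eps<1$ and the distance is positive by Lemma~\ref{lem:scale}(iii).
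\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginals}]
Apply Lemma~\ref{lem:gradient} with $U=V$ and $\delta=\e^{-16}\eps$, take real
parts, and multiply the estimate at $v$ by $\lambda_v$. By \eqref{eq:gbounds},
the relative error is at most $\eps$.
\end{proof}

\appendix

\section{Proof of the zero-freeness lemma}\label{app:zero}

\begin{proof}[Proof of Lemma~\ref{lem:zero}]
We follow the contraction argument of Peters and Regts~\cite{PR19}, keeping
all constants independent of $\Delta$. Put
\[
  R_*=\frac1{\Delta-2},\qquad a=2R_*-\log(1+R_*)\in[R_*,2R_*].
\]
Then $1/k\le a\le2$ and $\Delta a\le6$. For $R>0$, let
\[
  h(R)=\log R-(\Delta-1)a+\frac{1+R}R\bigl(a+\log(1+R)\bigr).
\]
Its derivative is $h'(R)=(2R-\log(1+R)-a)/R^2$, so $h$ is minimized at $R_*$.
The minimum is $\log(R_*(1+R_*)^{\Delta-1})=\log\lc(\Delta)$. If
$R=\lambda_v\e^{-S}>0$ with $\lambda_v\le r$ and $0\le S\le16$, it follows
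that
\[
  \frac{1+R}R\bigl(a+\log(1+R)\bigr)\ge(\Delta-1)a+S+\eta .
\]
Since $(\Delta-1)a+S\le22$, we obtain
\begin{equation}\label{eq:contract}
  \frac R{1+R}\bigl((\Delta-1)a+S\bigr)
  \le\frac{22}{22+\eta}\bigl(a+\log(1+R)\bigr).
\end{equation}
This also holds when $R=0$.

Let $\kappa>0$ be small in terms of $\eta$, and set $\rho=\kappa^2$. Given
$z\in\cT_\rho$, choose $\lambda\in[0,r]^V$ with
$\norm{z-\lambda}_\infty\le\rho/k$. For an induced subgraph $H$ and
$v\in V(H)$, write
\[
  R=\lambda_v\frac{Z_{H-N[v]}(\lambda)}{Z_{H-v}(\lambda)}\in[0,r],
  \qquad X=\log(1+R).
\]
Let $\widetilde R$ and $\widetilde X$ be the same quantities at $z$, using the
principal logarithm. We prove by induction on $\abs{V(H)}$ that
$Z_H(z)\ne0$, that $\abs{\widetilde R-R}\le1/k$ for every $v\in V(H)$, and
that
\begin{equation}\label{eq:ih}
  \abs{\widetilde X-X}\le\kappa(a+X)\qquad\text{if }\deg_H(v)\le\Delta-1 .
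\end{equation}

The empty graph is trivial. Otherwise, let $u_1,\dots,u_j$ be the neighbors of
$v$ in $H$. Let $X_i$ and $\widetilde X_i$ be the quantities for $u_i$ in
$H-\{v,u_1,\dots,u_{i-1}\}$, where $u_i$ has degree at most $\Delta-1$. With
$S=\sum_iX_i\le16$ and $\widetilde S=\sum_i\widetilde X_i$, telescoping gives
$R=\lambda_v\e^{-S}$ and $\widetilde R=z_v\e^{-\widetilde S}$. By induction,
$\abs{\widetilde S-S}\le\kappa(ja+S)\le22\kappa$. Therefore
\begin{equation}\label{eq:perturb}
  \abs{\widetilde R-R}
  =\bigl|R(\e^{S-\widetilde S}-1)+(z_v-\lambda_v)\e^{-\widetilde S}\bigr|
  \le\e^{22\kappa}\Bigl(\kappa R(ja+S)+\frac{\kappa^2}k\Bigr).
\end{equation}
Since $R\le16/k$, this is at most $1/k$ for small $\kappa$. In particular,
$\abs{1+\widetilde R}\ge1-1/k$, and
$Z_H(z)=(1+\widetilde R)Z_{H-v}(z)\ne0$.

If $j\le\Delta-1$, put $\omega=(\widetilde R-R)/(1+R)$. By
\eqref{eq:contract}, \eqref{eq:perturb}, and $1/k\le a$,
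\[
  \abs\omega\le\e^{22\kappa}\Bigl(\frac{22}{22+\eta}+\kappa\Bigr)\kappa(a+X).
\]
Here $a+X\le4$, so $\abs\omega=O(\kappa)$. For small $\kappa$,
\[
  \abs{\widetilde X-X}=\abs{\log(1+\omega)}
  \le\frac{\abs\omega}{1-\abs\omega}\le\kappa(a+X).
\]
This proves \eqref{eq:ih} and completes the induction.

Finally, deleting one vertex multiplies $\abs{Z_H(z)}$ by at most
$(1-1/k)^{-1}\le4^{1/k}$, which gives the remaining assertion.
\end{proof}

\section{Proof of the extrapolation lemma}\label{app:extra}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
We use the logarithmic map from \cite[Section~2.2]{Bar16}. Set
\[
  \tau=\frac\sigma2,\qquad \alpha=1-\e^{-1/\tau},\qquad
  R=\frac{1-\e^{-1/\tau}/2}\alpha>1,\qquad
  \varphi(u)=-\tau\log(1-\alpha u).
\]
Then $\varphi(1)=1$. For $\abs u\le R$, the number $1-\alpha u$ has positive
real part and modulus in $[\e^{-1/\tau}/2,2]$. Hence
$\Re\varphi(u)\in[-\tau\log2,1+\tau\log2]$ and
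$\abs{\Im\varphi(u)}\le\pi\tau/2$, so $\varphi(u)$ is at distance less than
$\sigma$ from $[0,1]$. Writing $f(\varphi(u))=\sum_{p\ge0}h_pu^p$, Cauchy's
estimate gives $\abs{h_p}\le MR^{-p}$.

For $0\le j<N$, put
\[
  u_j=\tfrac12\e^{2\pi\iu j/N},\qquad w_j=\varphi(u_j),\qquad
  c_j=\frac1N\sum_{l=0}^{N-1}u_j^{-l}.
\]
Then $\abs{w_j}\le\tau\log2\le\sigma$ and $\sum_j\abs{c_j}\le2^N$. Moreover,
$\sum_jc_ju_j^p=2^{-N\lfloor p/N\rfloor}$, which equals $1$ for $p<N$ and
always lies in $[0,1]$. Consequently,
\[
  \Bigl|f(1)-\sum_jc_jf(w_j)\Bigr|\le\sum_{p\ge N}\abs{h_p}
  \le\frac{MR^{-N}}{1-1/R}.
\]
A suitable $N=O_\sigma(\log(1/\delta))$ makes this at most $\delta M$.
\end{proof}

\end{document}
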